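\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator*{\ext}{ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ve}{\varepsilon}
\newcommand{\fsum}{\sideset{}{'}\sum}

\title{Chern-Simons Vector Models\\ on a Sphere of Finite Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sum the planar diagrams of $SU(N)$ Chern-Simons theory with a fundamental scalar and fermion on $S^2\times S^1$, for any radius, background magnetic flux and 't~Hooft coupling $\lambda$. The $\cN=2$ model with one chiral field is included, and its known thermal free energy is the limit of infinite radius and zero flux. The solution gives the free energy at finite temperature in a magnetic field and the ground state energy on a finite sphere with flux. Both obey the level-rank duality. It also gives the scaling dimensions of an infinite family of baryon operators for all $\lambda$. As $\lambda\to1$ these dimensions become the energies of classical non-abelian monopoles of the dual theory.
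\end{abstract}

\tableofcontents

\section{Introduction}

Chern-Simons theories with vector matter are interacting three dimensional conformal field theories which can be solved in the 't~Hooft limit \cite{Giombi,AGY1}. Their thermal free energy is one of the main tests of bosonization \cite{AGY2} and of its supersymmetric relatives \cite{GK,BCC}.

The planar free energy on $\mathbb R^2\times S^1$ was computed for a fermion in \cite{Giombi}. Jain, Trivedi, Wadia and Yokoyama \cite{JTWY} computed it for a scalar and a fermion, and in particular for the $\cN=2$ model. Aharony et al.\ \cite{AGGMY} showed that the holonomy around the thermal circle has to be included, and that duality then holds. The result has since been extended to spheres with $R^2T^2\sim N$ \cite{Phases,Hilbert}, to all renormalizable couplings and Higgsed phases \cite{JMY,Dey}, to finite density \cite{Yok,GGS,MMP} and to several flavors \cite{JP}. In each of these works the matter diagrams are evaluated in flat space with no magnetic field.

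Three earlier works come closest to the present one. i) Halder and Minwalla \cite{HM} solved the gap equations of the fermionic and of the bosonic theory in a uniform magnetic field, by a recursion in the Landau level. They worked in flat space at zero temperature and left the thermodynamics open. ii) Minwalla, Nath, Tanwar and Vatsal \cite{MNTV} formulated the fermionic theory on curved surfaces in a temporal gauge and solved it in the flat limit. They announced a calculation on a finite sphere, of which we know no published account. iii) Radi\v cevi\'c \cite{Rad} obtained monopole dimensions of order $k^{3/2}$, for which the flat space free energy suffices. Operators with dimension of order $N$, such as the baryons discussed in \cite{Ah}, feel the curvature of the sphere. To our knowledge their dimensions have not been found at finite $\lambda$.

Here we solve the planar theory with the radius and the flux both finite. The light-cone gauge has a rotationally covariant version on $S^2$. We show that in this gauge a gluon exchange between two angular momentum shells is a step function of their labels, with a simple diagonal term. The interaction energy then telescopes, and the shells are coupled only through a few global variables.

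For the $\cN=2$ model the answer can be stated at once. Take a sphere of unit radius with $2q\ge0$ units of flux, holonomy distribution $\rho(\alpha)$ and chemical potentials $\mu_B,\mu_F$. Set
\begin{equation}\label{W}
\begin{split}
W_B(E)&=\lambda T\int d\alpha\,\rho(\alpha)\log\Big|2\sinh\frac{\beta(E-\mu_B)+i\alpha}{2}\Big|,\\
W_F(E)&=\lambda T\int d\alpha\,\rho(\alpha)\log\Big|2\cosh\frac{\beta(E-\mu_F)+i\alpha}{2}\Big|.
\end{split}
\end{equation}
To a shell of angular momentum $j=J-\frac12$ and species $X=B,F$ assign
\begin{equation}\label{G}
\cG^X_J(c^2)=\ext_{\omega,y}\Big[W_X(\omega-qy)+W_X(-\omega-qy)+y\,(J^2-q^2+c^2-\omega^2)-\frac{J^2y^3}{3}\Big],
\end{equation}
where $\ext$ denotes the stationary value. The planar free energy is
\begin{equation}\label{N2}
F=\frac N\lambda\ext_{c^2,M}\Big[\fsum_{J\in q+\frac12+\mathbb N}2J\,\cG^B_J(c^2)-\fsum_{J\in q+1+\mathbb N}2J\,\cG^F_J(c^2)-2q\,W_F(-M)+\frac{M^3}{3}-c^2M\Big].
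\end{equation}
Here $\mathbb N=\{0,1,\dots\}$, and the prime means that power divergences are dropped. The formula for general couplings is \eqref{main}.

One consequence of \eqref{N2} is the dimension $\Delta$ of a scalar operator of baryon number $Q=L(L+1)$, for every integer $L\geq1$ and every $\lambda$. It is given in \eqref{Delta}, and its two limits are
\begin{equation}
\frac\Delta N\;\xrightarrow{\lambda\to0}\;\frac{Q(2L+1)}3\Big(1+\frac{\lambda^2}2+\dots\Big),\qquad
\frac\Delta N\;\xrightarrow{\lambda\to1}\;\sqrt z\,\Big(z+Q+\frac12\Big),
\end{equation}
where $z$ is the positive root of $3z^2+(2Q+1)z=Q^2$. These operators are not protected. We reproduce the second limit, for all $L$, by an independent classical calculation in the dual theory.

As in the works cited above, ``exact'' means to all orders in $\lambda$ at leading order in $N$, with the diagrams evaluated in a complexified gauge. We consider static, rotationally invariant saddle points without a scalar condensate.

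Section \ref{sec:sol} contains the solution. Section \ref{sec:T} applies it to the plane at finite temperature and magnetic field, and Section \ref{sec:R} to the finite sphere. Section \ref{sec:disc} lists open questions. The appendices give the conventions, the angular integrals, the regularization and the monopole calculation.

\section{Chern-Simons theory with fundamental matter on $S^2\times S^1$}\label{sec:sol}

\subsection{Action}

We take the theory of \cite{JTWY} with its relevant deformations, on a sphere of unit radius:
\begin{align}
S=\int d^3x\sqrt g\,\Big[&\frac{ik}{4\pi}\epsilon^{\mu\nu\rho}\Tr\big(A_\mu\partial_\nu A_\rho-\tfrac{2i}3A_\mu A_\nu A_\rho\big)+D_\mu\bar\phi D^\mu\phi+\tfrac14\bar\phi\phi+\bar\psi\gamma^\mu D_\mu\psi\notag\\
&+m(\xi)\,\bar\psi\psi+\frac{k}{2\pi}U(\xi)+\dots\Big],
\end{align}
where
\begin{equation}
\xi=\frac{2\pi}k\bar\phi\phi,\qquad m(\xi)=m_F+2x_4\xi,\qquad U(\xi)=m_B^2\xi+2b_4\xi^2+x_6\xi^3 .
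\end{equation}
The dots stand for Yukawa terms quadratic in the fermionic singlets $\bar\phi\psi$ and $\bar\psi\phi$. These singlets vanish at the saddle point. The level $k$ is the one used in dimensional regularization, so $\lambda=N/k$ has $|\lambda|<1$.

The $\cN=2$ model has $x_4=x_6=1$ and $m_F=m_B=b_4=0$. It conserves the numbers of scalars and of fermions separately, so $\mu_B$ and $\mu_F$ are independent. For general Yukawa couplings they are equal.

Both fields have unit charge under a background $U(1)$ field with flux $4\pi q$, $2q\in\mathbb Z$. By charge conjugation we may take $q\ge0$. In the language of Appendix \ref{app:conv}, $\phi$ has spin weight $q$ and the two components $\psi_\pm$ have weights $q\pm\frac12$. The spatial covariant derivatives are $\cD_\pm=K_\pm+A_\pm$, where $K_\pm$ change the weight by $\pm1$.

We pass to first order form by introducing the momentum $\pi$ of the scalar. The Hamiltonian is
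\begin{align}\label{H}
H=\int_{S^2}\Big[&\pi^\dagger\pi+\tfrac12\phi^\dagger\{\cD_+,\cD_-\}\phi+\tfrac14\phi^\dagger\phi+\frac k{2\pi}U(\xi)\notag\\
&+\psi_+^\dagger\cD_+\psi_-+\psi_-^\dagger\cD_-\psi_++m(\xi)(\psi_+^\dagger\psi_+-\psi_-^\dagger\psi_-)+\dots\Big].
\end{align}
The component $A_\tau$ now enters linearly. It multiplies the traceless part of the Gauss law
\begin{equation}\label{Gauss}
\cB\equiv\tfrac12\big(K_+A_--K_-A_++[A_+,A_-]\big)=-\frac{2\pi}k\varrho,\qquad
\varrho^m{}_n=\psi^\dagger_n\psi^m+i(\phi^\dagger_n\pi^m-\pi^\dagger_n\phi^m).
\end{equation}
The sign in \eqref{Gauss} is our choice of orientation. We will see in Section \ref{sec:flat} that it agrees with \cite{JTWY,Dey}.

\subsection{Exact effective action}

\subsubsection{Gauge fixing}

We impose
\begin{equation}
A_-=0 .
\end{equation}
This is the gauge of \cite{Giombi} written on the sphere, and it preserves all rotations. The operator $K_-$ maps functions onto the fields of weight $-1$ and annihilates only the constants. The gauge can therefore be reached order by order in perturbation theory by a complexified gauge transformation, and its Faddeev-Popov determinant is field independent.

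The residual transformations depend on $\tau$ alone. We use them to make the constant mode of $A_\tau$ static and diagonal. This is the holonomy. We hold it fixed and take its eigenvalue density $\rho(\alpha)$ to be even.\footnote{For other $\rho$ one keeps the phases of $\sinh$ and $\cosh$ in \eqref{W}. Nothing else in this section changes.}

The other modes of $A_\tau$ impose the non-constant part of \eqref{Gauss}, which is now linear in $A_+$. Its unique solution is
\begin{equation}\label{Aplus}
A_+(\bx)=\frac{4\pi}k\int_\by\cK(\bx,\by)\,\varrho(\by),
\end{equation}
where $\cK$ inverts $K_-$ on non-constant functions and annihilates constants. The Hamiltonian \eqref{H} is also linear in $A_+$. Hence the whole gauge interaction is the instantaneous quartic term
\begin{equation}\label{Hint}
H_{\rm int}=\int_{S^2}\Big[\psi_+^\dagger A_+\psi_-+\tfrac12\phi^\dagger A_+K_-\phi+\tfrac12(K_+\phi)^\dagger A_+\phi\Big].
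\end{equation}

\subsubsection{Singlet fields and their harmonic expansion}

Define the equal time singlets
\begin{equation}
P_{ab}(\bx,\by)=\frac{\psi_b^\dagger(\by)\psi_a(\bx)}N,\qquad
\begin{pmatrix}a&u\\ v&p\end{pmatrix}(\bx,\by)=\frac1N\begin{pmatrix}\phi^\dagger(\by)\phi(\bx)&\pi^\dagger(\by)\phi(\bx)\\ \phi^\dagger(\by)\pi(\bx)&\pi^\dagger(\by)\pi(\bx)\end{pmatrix}.
\end{equation}
Equal time limits are taken symmetrically, which preserves charge conjugation. Insert \eqref{Aplus} in \eqref{Hint}. The trace part of $\varrho$ is subleading in $N$, and the terms mixing the two species contain fermionic singlets. What remains is
\begin{align}\label{Hbil}
\frac{H_{\rm int}}N={}&-4\pi\lambda\sum_{b=\pm}\int_{\bx,\by}\cK(\bx,\by)P_{-b}(\bx,\by)P_{b+}(\by,\bx)\notag\\
&+2\pi i\lambda\int_{\bx,\by}\cK(\bx,\by)\Big[(K_-a)(\bx,\by)\,v(\by,\bx)-(K_-u)(\bx,\by)\,a(\by,\bx)\notag\\
&\hspace{4.2cm}+a(\bx,\by)\,(vK_-)(\by,\bx)-u(\bx,\by)\,(aK_-)(\by,\bx)\Big].
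\end{align}
Here $K_-a$, $vK_-$ and so on are operator products.

We now use the functional Fourier transform of \cite{JTWY}. Each singlet becomes an independent variable, accompanied by a conjugate field. The conjugate fields are the coefficients of a quadratic Hamiltonian $h$ for one color, and the matter integral is Gaussian. At large $N$,
\begin{equation}\label{Legendre}
\frac FN=\ext\Big[\cE-\langle h\rangle+F_0[h]\Big].
\end{equation}
Here $\cE$ is $H/N$ written in terms of the singlets, and $\langle h\rangle$ is $h$ with each bilinear replaced by its singlet. The last term is the free energy per color of $h$ in the presence of the holonomy.

A rotationally invariant kernel from weight $s'$ to weight $s$ is a combination of the kernels $\Pi^j_{ss'}$ of Appendix \ref{app:conv}, with one coefficient for each $j$. We write $J=j+\frac12$, so a shell contains $2J$ states. Let $e_{j,s}=\sqrt{(j-s)(j+s+1)}$ and
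\begin{equation}
\Theta_{jj'}(\gamma)=2J\big[\,2J'\,\theta(j>j')+\gamma\,\delta_{jj'}\big].
\end{equation}
All the integrals in \eqref{Hbil} are given by two formulas, proved in Appendix \ref{app:int}:
\begin{align}
4\pi e_{j,s}\int_{\bx,\by}\cK(\bx,\by)\,\Pi^{j'}_{ss}(\bx,\by)\,\Pi^j_{s,s+1}(\by,\bx)&=\Theta_{jj'}(j-s),\label{I1}\\
4\pi e_{j,s}\int_{\bx,\by}\cK(\bx,\by)\,\Pi^j_{s,s+1}(\bx,\by)\,\Pi^{j'}_{s+1,s+1}(\by,\bx)&=-\Theta_{jj'}(j+s+1).\label{I2}
\end{align}

\paragraph{Fermionic field}
Both components of $\psi$ have shells $J\in q+1+\mathbb N$. On them $K_\pm$ act as $e_j\equiv\sqrt{J^2-q^2}$, and we parametrize
\begin{equation}
\begin{pmatrix}P_{++}&P_{+-}\\P_{-+}&P_{--}\end{pmatrix}_j=\begin{pmatrix}\frac12t_j+\zeta_j&\chi_j\\e_j\nu_j&\frac12t_j-\zeta_j\end{pmatrix}.
\end{equation}
The component $\psi_-$ has in addition $2q$ zero modes, with $J=q$, on which $P_{--}=P_0$. Using \eqref{I1} and \eqref{I2} with $s=q-\frac12$, the first line of \eqref{Hbil} becomes
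\begin{equation}
\lambda\sum_{j,j'}\nu_j\big[\Theta_{jj'}(J+q)P_{++,j'}-\Theta_{jj'}(J-q)P_{--,j'}\big].
\end{equation}
Adding the kinetic and mass terms and collecting the coefficient of $\zeta_j$, we get
\begin{equation}\label{EF}
\cE_F=\sum_j2J\big[e_j^2\nu_j+e_j\chi_j+2\zeta_jM_j+\lambda q\,t_j\nu_j\big]-2qP_0M,
\end{equation}
where
\begin{equation}\label{Mj}
M_j=m+\lambda\sum_{j'>j}2J'\nu_{j'}+\lambda J\nu_j,\qquad M=m+\lambda\sum_j2J\nu_j .
\end{equation}

\paragraph{Scalar field}
The shells are $J\in q+\frac12+\mathbb N$, and the conformal Laplacian has eigenvalues $e_j^2=J^2-q^2$. We apply \eqref{I2} with $s=q-1$ to the second line of \eqref{Hbil}, and \eqref{I1} with $s=q$ to the third. Their sum is
\begin{equation}
\frac{i\lambda}2\sum_{j,j'}\big[\Theta_{jj'}(j+q)(u_ja_{j'}-a_jv_{j'})+\Theta_{jj'}(j-q)(v_ja_{j'}-a_ju_{j'})\big].
\end{equation}
With $r_j=\frac12(u_j+v_j)$ and $t_j=i(v_j-u_j)$, the scalar energy is
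\begin{equation}\label{EB}
\cE_B=\sum_j2J\big[p_j+e_j^2a_j+2ir_jX_j-\lambda q\,t_ja_j\big]+\frac2\lambda U(\xi),
\end{equation}
where
\begin{equation}\label{Xj}
X_j=\frac\lambda2\Big(\sum_{j'<j}-\sum_{j'>j}\Big)2J'a_{j'},\qquad 2\xi=\lambda\sum_j2Ja_j .
\end{equation}

\subsection{Exact solution of the gap equations}

In this subsection the sums are cut off at a largest $j$. We need one elementary identity. Suppose that consecutive intervals, with signed lengths $d_j$ and midpoints $Y_j$, lead from $Y_{\rm in}$ to $Y_{\rm out}$. Integrating $Y^2$ over each of them gives
\begin{equation}\label{tele}
\sum_jd_jY_j^2=\frac{Y_{\rm out}^3-Y_{\rm in}^3}3-\sum_j\frac{d_j^3}{12}.
\end{equation}

\subsubsection{Fermionic field}

On a shell, write
\begin{equation}
h_j=\begin{pmatrix}\delta_j+n_j&h_{+-}\\h_{-+}&\delta_j-n_j\end{pmatrix},\qquad
\langle h_j\rangle=\delta_jt_j+2n_j\zeta_j+h_{+-}e_j\nu_j+h_{-+}\chi_j .
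\end{equation}
On the zero modes $h$ is a number $E_0$. Each eigenstate of $h$ with energy $E$ contributes $-W_F(E)/\lambda$ to $F_0$.

The variables $\chi_j,\zeta_j,t_j,P_0$ appear linearly in \eqref{Legendre}. They impose
\begin{equation}
h_{-+}=e_j,\qquad n_j=M_j,\qquad \delta_j=\lambda q\nu_j,\qquad E_0=-M .
\end{equation}
The eigenvalues of $h_j$ are then $\delta_j\pm\omega_j$ with $\omega_j^2=M_j^2+e_jh_{+-}$. We trade $h_{+-}$ for $\omega_j$. The terms left in $\cE_F-\langle h\rangle$ are $\sum_j2J\nu_j(e_j^2-\omega_j^2+M_j^2)$.

Set $y_j=-\lambda\nu_j$. By \eqref{Mj}, the $M_j$ are the midpoints of intervals of length $-2Jy_j$ leading from $m$ to $M$. So \eqref{tele} applies, and the fermionic part of $\lambda F/N$ is
\begin{equation}\label{FF}
-\sum_j2J\Big[W_F(\omega_j-qy_j)+W_F(-\omega_j-qy_j)+y_j(e_j^2-\omega_j^2)-\frac{J^2y_j^3}3\Big]+\frac{M^3-m^3}3 .
\end{equation}

\subsubsection{Scalar field}

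For each state of a shell, write
\begin{equation}
h_j=h_p\,\pi^\dagger\pi+h_r(\phi^\dagger\pi+\pi^\dagger\phi)+h_a\,\phi^\dagger\phi+i\delta_j(\phi^\dagger\pi-\pi^\dagger\phi),
\end{equation}
so that $\langle h_j\rangle=h_pp_j+2h_rr_j+h_aa_j+\delta_jt_j$. The frequencies of $\phi$ are $\delta_j\pm\omega_j$ with $\omega_j^2=h_ph_a-h_r^2$. Each frequency $E$ contributes $W_B(E)/\lambda$ to $F_0$, provided $\mu_B$ lies between the two.

Now $p_j,r_j,t_j$ appear linearly. They impose
\begin{equation}
h_p=1,\qquad h_r=iX_j,\qquad\delta_j=-\lambda qa_j .
\end{equation}
Hence $h_a=\omega_j^2-X_j^2$. Apart from $U$, the terms left in $\cE_B-\langle h\rangle$ are $\sum_j2Ja_j(e_j^2-\omega_j^2+X_j^2)$.

Set $y_j=\lambda a_j$. By \eqref{Xj}, the $X_j$ are the midpoints of intervals of length $2Jy_j$ leading from $-\xi$ to $\xi$. The scalar part of $\lambda F/N$ is therefore
\begin{equation}\label{FB}
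\sum_j2J\Big[W_B(\omega_j-qy_j)+W_B(-\omega_j-qy_j)+y_j(e_j^2-\omega_j^2)-\frac{J^2y_j^3}3\Big]+\frac23\xi^3+2U(\xi).
\end{equation}

\subsection{Exact free energy}

The shells in \eqref{FF} and \eqref{FB} are coupled only through the relations
\begin{equation}\label{constr}
\sum_j2Jy_j^B=2\xi,\qquad\sum_j2Jy_j^F=m-M .
\end{equation}
We enforce these with Lagrange multipliers $c_B^2$ and $-c_F^2$, which need not have a definite sign. Each shell can then be extremized separately, and gives the function \eqref{G}. With $w=dW/dE$ and $E_\pm=\pm\omega-qy$, the equations for one shell are
\begin{equation}\label{shell}
2\omega y=w(E_+)-w(E_-),\qquad \omega^2+J^2y^2=J^2-q^2+c^2-q\,\big[w(E_+)+w(E_-)\big].
\end{equation}
Perturbation theory selects the solution with $y\to0$ as $\lambda\to0$.

The cutoff is removed in Appendix \ref{app:reg}. The result is
\begin{equation}\label{main}
\boxed{\;F=k\ext_{c_B^2,\,c_F^2,\,\xi}\Big[\Omega_B(c_B^2)-\Omega_F(c_F^2)+\Big(c_F^2-\frac{\lambda^2}4\Big)m(\xi)-2\Big(c_B^2-\frac{\lambda^2}4\Big)\xi+\cV(\xi)\Big]\;}
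\end{equation}
where
\begin{align}
\Omega_B(c^2)&=\fsum_{J\in q+\frac12+\mathbb N}2J\,\cG_J^B(c^2),\\
\Omega_F(c^2)&=\fsum_{J\in q+1+\mathbb N}2J\,\cG_J^F(c^2)+\ext_M\Big[2qW_F(-M)-\frac{M^3}3+c^2M\Big],\label{OF}\\
\cV(\xi)&=2U(\xi)+\frac23\xi^3-\frac13m(\xi)^3 .
\end{align}

The explicit $\lambda^2/4$ terms in \eqref{main} are a finite local counterterm, proportional to the scalar curvature times $m-2\xi$. It fixes the curvature couplings, which depend on the scheme, at their conformal values (Section \ref{sec:vac}).

In the $\cN=2$ model $m=2\xi$, so this counterterm is absent. Moreover $\cV=0$. Thus $\xi$ appears linearly and sets $c_B^2=c_F^2$, and we arrive at \eqref{N2}. The theory with only a fermion is obtained by omitting $\Omega_B$ and setting $\xi=0$.

\section{Finite temperature}\label{sec:T}

We first restore the radius $R$ and send it to infinity at fixed $T$ and fixed magnetic field $b=q/R^2$. The curvature counterterm drops out. When $R^2T^2$ is of order $N$, the quantity $\beta F[\rho]$ is the potential of the matrix model of \cite{Phases}, in which $0\le\rho\le1/(2\pi|\lambda|)$.

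\subsection{Zero magnetic field}\label{sec:flat}

For $q=0$ put $J=pR$. In units of the radius $\omega\sim R$ and $y\sim1/R$, so the $y^3$ term in \eqref{G} is negligible. Then $y$ imposes $\omega^2=p^2+c^2$, and
\begin{equation}
R^{-3}\fsum_J2J\,\cG_J\to\int_c^\infty2\omega\,d\omega\,\big[W(\omega)+W(-\omega)\big],
\end{equation}
with the cubic divergence dropped. On writing $M=m+2\lambda\tilde{\mathcal C}$, \eqref{main} becomes the off-shell free energy of \cite{Dey} in the un-Higgsed phases, up to a constant. (Their $x_6$ is our $x_6-1$.)

In particular, take the $\cN=2$ model with $\rho=\delta(\alpha)$ and no chemical potential. Then $M=c\sgn\lambda$, and
\begin{equation}
\frac F{4\pi R^2}=-\frac N{6\pi}\Big[\frac{c^3}{|\lambda|}+6T^3\int_{\beta c}^\infty dx\,x\log\coth\frac x2\Big].
\end{equation}
This is the formula of \cite{JTWY}.

\subsection{Free energy in a magnetic field}

For $b>0$ put $J=q+n$ and $qy=R\eta$. Then $J^2-q^2\to2bnR^2$. With energies in physical units,
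\begin{equation}
R^{-3}\,2J\cG_J\to\ext_{\omega,\eta}\Big[2bW(E_+)+2bW(E_-)+2\eta\,(c^2+2bn-\omega^2)-\frac23\eta^3\Big],
\end{equation}
where $E_\pm=\pm\omega-\eta$. Since $E_++E_-=-2\eta$ and $E_+^3+E_-^3=-2\eta^3-6\eta\omega^2$, the two energies decouple. Define
\begin{equation}\label{g}
g^X_\pm(t)=\frac{E^3}3-tE+2bW_X(E)\qquad\text{at}\qquad E^2+2b\,w_X(E)=t,
\end{equation}
where $\pm$ selects the root which tends to $\pm\sqrt t$ as $b\to0$. The zero mode term in \eqref{OF} has the same form, with $E=-M$ and $t=c^2$.

The free energy per unit area is thus given by \eqref{main} with $k$ replaced by $k/4\pi$, without the $\lambda^2/4$ terms, and with
\begin{equation}\label{Landau}
\begin{split}
\Omega_B&=\fsum_{n\ge0}(g_+^B+g_-^B)\big(c_B^2+(2n+1)b\big),\\
\Omega_F&=g^F_{-\sgn M}(c_F^2)+\fsum_{n\ge1}(g_+^F+g_-^F)\big(c_F^2+2nb\big).
\end{split}
\end{equation}
By \eqref{g}, each Landau level is shifted by an amount which depends on its own thermal occupation. For example, for the step distribution of \cite{AGGMY}, which is constant on $|\alpha|<\pi|\lambda|$,
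\begin{equation}
w_F(E)=\frac1\pi\arctan\Big(\tan\frac{\pi\lambda}2\,\tanh\frac{\beta(E-\mu_F)}2\Big),
\end{equation}
and $w_B$ has $\coth$ in place of $\tanh$. At $T=0$, with the chemical potential in the gap, $w(E_\pm)=\pm\lambda/2$. The fermionic levels are then $E_\pm^2=c_F^2+2b(n\mp\lambda/2)$. This is the spectrum of \cite{HM}, whose convention for the sign of the charge is opposite to ours.

\subsection{Duality}\label{sec:dual}

The duality acts as \cite{Phases,JMY}
\begin{equation}\label{map}
\tilde k=-k,\qquad\tilde\lambda=\lambda-\sgn\lambda,\qquad|\tilde\lambda|\,\tilde\rho(\alpha)=\frac1{2\pi}-|\lambda|\,\rho(\alpha+\pi).
\end{equation}
Set $\mu_B=\mu_F=\mu$. We consider the phase $\sgn M=\sgn\lambda$, with $\mu$ between the positive and the negative levels.

The average of $\log|2\sinh\frac{x+i\alpha}2|$ over $\alpha$ is $|x|/2$. Hence \eqref{map} gives
\begin{equation}
\tilde W_B(E)=W_F(E)-\tfrac12\sgn\lambda\,|E-\mu| .
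\end{equation}
Take $\lambda>0$. Then \eqref{g} implies $\tilde g_\pm^B(t)=g_\pm^F(t\pm b)\pm b\mu$. The positive scalar levels become the fermionic levels with $n\ge1$, and the negative ones become those with $n\ge0$. This is exactly the content of $\Omega_F$.

If $n_*$ scalar levels are kept, the only unmatched term is $g^F_-(c^2+2n_*b)$. At large $t$ we have $g_-^F(t)\simeq\frac23(t+\lambda b)^{3/2}+\lambda b\mu$, so the finite part of this term is $\lambda b\mu$. For $\lambda<0$ the two signs of $E$ exchange roles. In both cases
\begin{equation}\label{dualb}
\tilde\Omega_B(c^2)=\Omega_F(c^2)-|\lambda|\,b\mu,\qquad\Omega_B(c^2)=\tilde\Omega_F(c^2)-|\tilde\lambda|\,b\mu .
\end{equation}

The rest of \eqref{main} does not involve $b$. It changes sign if we exchange $c_B$ with $c_F$ and set
\begin{equation}\label{cmap}
2\tilde\xi=m(\xi),\qquad\tilde m(\tilde\xi)=2\xi,\qquad\tilde\cV(\tilde\xi)=-\cV(\xi)+\text{const}.
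\end{equation}
For $x_4\neq0$ these conditions determine the dual couplings. They give the known map \cite{JMY,Dey}; for instance $\tilde x_4=1/x_4$ and $\tilde x_6-1=-(x_6-1)/x_4^3$. The $\cN=2$ point is mapped to itself.

The two free energy densities therefore agree off shell, for every $T$, $b$ and $\rho$. They differ only by a cosmological constant and by $kb\mu/4\pi$, which is a Chern-Simons contact term for the background field.

\section{Finite radius}\label{sec:R}

\subsection{Set up}

We return to $R=1$ and keep $T$, $q$ and the chemical potentials fixed as $N\to\infty$. Then $\beta F$ is of order $N$, while the Haar measure of the holonomy contributes at order $N^2$. So $\rho=1/2\pi$ at leading order, as in the free theory \cite{SY}, and
\begin{equation}
W_X(E)=\frac\lambda2|E-\mu_X| .
\end{equation}
At order $N$ the free energy is independent of $T$. It is the energy of a singlet state, minus the chemical potentials times its charges. The saddle point is a Hartree-Fock state, in the spirit of Witten's treatment of baryons \cite{Witten}.

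Consider an unexcited shell, $E_-<\mu<E_+$. The equations \eqref{shell} read $2\omega y=\lambda$ and $\omega^2+J^2y^2=J^2-q^2+c^2$. Adding and subtracting $J$ times the first from the second gives
\begin{equation}\label{eps}
\omega\pm Jy=\ve\Big(J\pm\frac\lambda2\Big),\qquad\ve(x)=\sqrt{x^2+z},\qquad z=c^2-q^2-\frac{\lambda^2}4 .
\end{equation}
Substituting in \eqref{G} we find $\cG_J=\lambda\omega+\frac23J^2y^3$, or
\begin{equation}\label{band}
2J\cG_J=\frac23\Big[\ve^3\Big(J+\frac\lambda2\Big)-\ve^3\Big(J-\frac\lambda2\Big)\Big]=\int_{J-\lambda/2}^{J+\lambda/2}2x\sqrt{x^2+z}\,dx .
\end{equation}
The gauge interaction thus averages the zero point energy of each shell over a window of width $|\lambda|$ in $J$.

All results below involve the sums
\begin{equation}
S_p(J_0,\lambda)=\fsum_{J\in J_0+\mathbb N}\Big[\ve^p\Big(J+\frac\lambda2\Big)-\ve^p\Big(J-\frac\lambda2\Big)\Big],\qquad p=1,3 .
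\end{equation}
They obey $\partial_zS_3=\frac32S_1$. Convergent expressions are given in \eqref{Sconv}.

\subsection{Ground state energy and duality}\label{sec:vac}

Take the phase of Section \ref{sec:dual}. The zero mode term is $2qW_F(-M)=q|\lambda|(M+\mu)$. Extremizing \eqref{OF} over $M$ gives $M^2=c^2+q|\lambda|=\ve^2(q+|\lambda|/2)$. Therefore
\begin{equation}\label{O0}
\Omega_B=\frac23S_3\big(q+\tfrac12,\lambda\big),\qquad
\Omega_F=\frac23\Big[S_3(q+1,\lambda)+\sgn\lambda\;\ve^3\Big(q+\frac{|\lambda|}2\Big)\Big]+|\lambda|q\mu .
\end{equation}
For the massless theories, \eqref{main} with \eqref{O0} at $\mu=0$ is the scaling dimension of a background monopole insertion of strength $q$.

The case $q=0$ is a test, since the vacuum of a three dimensional conformal theory on $S^2$ has zero energy and vanishing one point functions. Try $z_B=z_F=\xi=0$. The counterterm in \eqref{main} is chosen so that the $\xi$ equation holds there and $\langle\bar\psi\psi\rangle=0$. Three conditions remain, namely the $z_B$ and $z_F$ equations and $F=0$. No local counterterm can adjust them, because they involve odd powers of $1/R$. All three hold for every $\lambda$: at $z=0$, \eqref{Sconv} gives
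\begin{equation}
S_1(\tfrac12,\lambda)=S_3(\tfrac12,\lambda)=0,\qquad S_1(1,\lambda)=-\frac\lambda2,\qquad S_3(1,\lambda)=-\frac{\lambda^3}8,
\end{equation}
so $\Omega_B$, $\Omega_F$ and their first derivatives vanish.

Duality is less obvious here than on the plane, because scalar and fermionic shells differ by $\frac12$ in $J$. It works because the fermionic windows of width $|\lambda|$ and the dual scalar windows of width $1-|\lambda|$ are complementary, and so have the same end points. The precise statement, proved in Appendix \ref{app:reg}, is
\begin{equation}\label{shift}
S_p\big(J_0-\tfrac12,\lambda-1\big)=S_p(J_0,\lambda)+\ve^p\Big(J_0-1+\frac\lambda2\Big),\qquad 0<\lambda<1 .
\end{equation}
Since $S_p$ is odd in $\lambda$, it follows that at equal $z$
\begin{equation}
\tilde\Omega_B=\Omega_F-|\lambda|q\mu,\qquad\Omega_B=\tilde\Omega_F-|\tilde\lambda|q\mu .
\end{equation}
The other terms of \eqref{main} are $(z_F+q^2)m-2(z_B+q^2)\xi+\cV$. They change sign under \eqref{cmap} and $z_B\leftrightarrow z_F$. The ground state energies of dual theories thus agree for every radius and flux, up to the same two contact terms as before.

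\subsection{Baryons in the supersymmetric case}

Now take the $\cN=2$ model with $q=0$, $\mu_B=0$ and $0<\lambda<1$. Choose $\mu_F$ so that the fermionic shells $J=1,\dots,L$ are full. The state is a rotational and color singlet made of $NQ$ fermions, where
\begin{equation}
Q=\sum_{J=1}^L2J=L(L+1).
\end{equation}
At $\lambda=0$ it is the unique lowest state with its charges. Its energy is the dimension $\Delta$ of a scalar operator of baryon number $Q$.

On a full shell $w(E_+)=w(E_-)$. Then \eqref{shell} gives $y=0$ and $\omega^2=J^2+c^2$, so that $\cG_J=\lambda\mu_F$. The full shells contribute only the term $-\mu_FNQ$ to $F$. Hence
\begin{equation}\label{Delta}
\boxed{\;\Delta=\frac{2N}{3\lambda}\Big[S_3\big(\tfrac12,\lambda\big)-S_3(L+1,\lambda)-\ve^3\Big(\frac\lambda2\Big)\Big]\;}
\end{equation}
where $z$ solves
\begin{equation}\label{gap}
f(z)\equiv\ve\Big(\frac\lambda2\Big)+S_1(L+1,\lambda)-S_1\big(\tfrac12,\lambda\big)=0 .
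\end{equation}

Equation \eqref{gap} has exactly one solution, and it is positive. First, $f(0)=-\lambda L<0$. Second,
\begin{equation}
2f'(z)=\Big[\frac1{\ve(\frac\lambda2)}-\frac1{\ve(L+1-\frac\lambda2)}+\frac1{\ve(L+1+\frac\lambda2)}-\dots\Big]+\Big[\frac1{\ve(\frac{1-\lambda}2)}-\frac1{\ve(\frac{1+\lambda}2)}+\dots\Big]>0,
\end{equation}
since both series alternate with decreasing terms. Third, for $z>0$ the function $d\ve/dx$ is concave and less than one. The bound gives $S_1(\frac12,\lambda)\le0$. Concavity shows that its mean over a window is at least its mean over the concentric unit interval, so $S_1(L+1,\lambda)\ge-\lambda\ve(L+\frac12)$. Thus $f\ge\ve(\frac\lambda2)-\lambda\ve(L+\frac12)$, which tends to infinity with $z$.

The root is simple, so $\Delta$ is analytic on $0<\lambda<1$. The assumed filling is also consistent. The last full shell has $\omega^2=L^2+z+\lambda^2/4$, while the first empty one has $\omega\ge\ve(L+1)$ by the convexity of $\ve$. A suitable $\mu_F$ therefore always exists.

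\paragraph{Weak coupling}
Expanding \eqref{gap} gives $z=\lambda^2Q+O(\lambda^4)$. Then $M=\lambda(L+\frac12)+\dots$, which is the first order value in \eqref{constr}. So our solution is the one generated by perturbation theory. The series in the second line of \eqref{Sconv} begins with $-\frac38\lambda z^2\sum J^{-2}$, and we obtain
\begin{equation}\label{weak}
\frac\Delta N=\frac{Q(2L+1)}3\Big(1+\frac{\lambda^2}2\Big)+\frac{\lambda^4Q^2}4\Big(\sum_{J>L}\frac1{J^2}-\frac{\pi^2}2\Big)+O(\lambda^6).
\end{equation}

\paragraph{Strong coupling}
At $\lambda=1$ the windows touch and the sums telescope: $S_p(J_0,1)=-\ve^p(J_0-\frac12)$. The gap equation becomes $\ve(0)+\ve(\frac12)=\ve(L+\frac12)$, and still has a simple positive root. Squaring it gives $2\ve(0)\ve(\frac12)=Q-z$, while \eqref{Delta} gives $\Delta/N=2\ve(0)\ve(\frac12)\big[\ve(0)+\ve(\frac12)\big]$. Hence
\begin{equation}\label{strong}
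\lim_{\lambda\to1}\frac\Delta N=\sqrt z\,\Big(z+Q+\frac12\Big),\qquad3z^2+(2Q+1)z=Q^2 .
\end{equation}
For $Q=2$ we have $z=(\sqrt{73}-5)/6$, and $\Delta/N$ goes from $2$ at $\lambda=0$ to about $2.375$ at $\lambda=1$.

The dual of the $SU(N)$ theory has a unitary gauge group, and baryons map to monopoles \cite{AF,Ah}. As $\lambda\to1$ the dual theory is weakly coupled and the monopole is a classical solution. We construct it in Appendix \ref{app:mon}. Its energy is exactly \eqref{strong}, for every $L$. That calculation uses a real gauge field and no regularization, so it tests both our gauge and our scheme.

\subsection{Additional comments}

For the massless theory with only a fermion, one omits $S_p(\frac12,\lambda)$ from \eqref{Delta} and \eqref{gap}, and $\pi^2/2$ from \eqref{weak}. The argument for a unique solution is unchanged. At large $L$ the sums become integrals, and $\Delta\simeq\frac23NQ^{3/2}/\sqrt{1-\lambda^2}$. This is the energy of the Fermi sea of \cite{Yok,GGS}.

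At fixed $L$ and $\lambda\to1$, the root $z$ of this theory is large. We use \eqref{shift} to pass to the narrow complementary windows, and replace their sum by an integral. This gives
\begin{equation}
\frac\Delta N\simeq\ext_z\Big[Q\sqrt z-\frac23(1-\lambda)z^{3/2}\Big]=\frac23\,\frac{Q^{3/2}}{\sqrt{2(1-\lambda)}} .
\end{equation}
Both terms have a direct meaning in the dual critical scalar theory. The first is the energy of the $kQ$ scalars of mass $\sqrt z$ which dress the monopole. The second is the vacuum energy of $(1-\lambda)k$ colors of that mass.

Formula \eqref{main} also holds at finite $RT$ with a non-uniform $\rho$. There it is an off-shell quantity in a particular gauge. A non-uniform $\rho$ is a saddle point only when $R^2T^2$ is at least of order $N$, and then the first non-planar correction is at least as large as the curvature correction contained in \eqref{main}. We make no claim about duality at that order.

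\section{Discussion}\label{sec:disc}

We have reduced the planar Chern-Simons vector model on $S^2\times S^1$ with flux to two equations per shell and a few global equations. This determines the leading large $N$ free energy in two regimes beyond the reach of the flat space formulas: the hot plane in a magnetic field, and the sphere of finite radius. Duality holds in both, and the second gives unprotected dimensions of order $N$ at all couplings.

\paragraph{The gauge}
Like its flat version, the gauge $A_-=0$ is a perturbative construction. The quantization of the holonomy is not visible in it and has been taken from \cite{Phases}. A derivation of \eqref{Delta} in the temporal gauge of \cite{MNTV} would be a useful further check.

\paragraph{Spinning baryons}
A partly filled shell, as in the operator with $Q=1$, breaks rotational symmetry and lies outside our ansatz. We have also not shown that the closed shell state remains the lowest one with its charges for all $\lambda$. What \eqref{Delta} gives is the continuation of the state which is lowest at weak coupling.

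\paragraph{Higgsed phases}
Under \eqref{shift}, reversing the sign of $M$ corresponds to reversing the sign of the lowest $\ve$ of the dual scalar. This is the second solution of \eqref{shell} for the lowest shell. We expect it to describe the Higgsed phases of \cite{Dey}, but we have not derived it by expanding around a condensate.

\appendix

\section{Conventions}\label{app:conv}

Points of $S^2$ are represented by elements $\bx\in SU(2)$. Fields of spin weight $s$ are spanned by the orthonormal monopole harmonics
\begin{equation}
Y^s_{jm}(\bx)=\sqrt{\frac{2j+1}{4\pi}}\,D^j_{sm}(\bx^{-1}),\qquad j\ge|s| .
\end{equation}
The first order operators $K_+$ and $K_-=K_+^\dagger$ act by $K_+Y^s_{jm}=e_{j,s}Y^{s+1}_{jm}$. Thus $[K_+,K_-]=2s$ and $\frac12\{K_+,K_-\}=j(j+1)-s^2$.

Let $(\varphi,\vartheta,\varphi')$ be the Euler angles of $\bx^{-1}\by$. The invariant kernels are
\begin{equation}
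\Pi^j_{ss'}(\bx,\by)=\sum_mY^s_{jm}(\bx)\overline{Y^{s'}_{jm}(\by)}=\frac{2j+1}{4\pi}e^{-is\varphi-is'\varphi'}d^j_{ss'}(\vartheta).
\end{equation}
The Wigner functions obey $d^j_{s+1,s}=-d^j_{s,s+1}$ and $d^j_{ss'}=d^j_{-s',-s}$. With $x=\sin^2(\vartheta/2)$, they are normalized by $\int_0^1dx\,d^j_{ss'}d^{j'}_{ss'}=\delta_{jj'}/(2j+1)$.

Write $P_n^{(\alpha,\beta)}$ for the Jacobi polynomial at argument $1-2x$. Its leading coefficient in $x$ is $(-1)^n\binom{2n+\alpha+\beta}n$. For $\sigma\ge0$ and $s\ge-\frac12$,
\begin{equation}\label{Jacobi}
d^j_{\sigma\sigma}=(1-x)^\sigma P^{(0,2\sigma)}_{j-\sigma},\qquad
d^j_{s,s+1}=C\,x^{1/2}(1-x)^{s+1/2}P^{(1,2s+1)}_n,
\end{equation}
where $n=j-s-1$ and $C^2=(j+s+1)/(j-s)$.

\section{Integration formulas}\label{app:int}

We show that for $\sigma=s$ and $\sigma=s+1$
\begin{equation}\label{key}
e_{j,s}\int_0^1dx\,\cot\frac\vartheta2\;d^j_{s,s+1}\,d^{j'}_{\sigma\sigma}=\theta(j>j')+\frac{\delta_{jj'}}{2j+1}\times\begin{cases}j-s,&\sigma=s,\\j+s+1,&\sigma=s+1.\end{cases}
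\end{equation}
Both sides are invariant under $(s,\sigma)\to(-s-1,-\sigma)$. We may therefore assume $\sigma\ge0$ and $s\ge-\frac12$, and use \eqref{Jacobi}. The function
\begin{equation}
\cot\frac\vartheta2\;d^j_{s,s+1}=C(1-x)^{s+1}P_n^{(1,2s+1)}
\end{equation}
is $(1-x)^\sigma$ times a polynomial of degree $j-\sigma$. By orthogonality the integral vanishes for $j'>j$.

For $j'=j$ the integral is $1/(2j+1)$ times the ratio of the leading coefficients of this polynomial and of $P^{(0,2\sigma)}_{j-\sigma}$. The ratio is $C$ for $\sigma=s+1$, and $C(n+1)/(n+2s+2)=1/C$ for $\sigma=s$. Since $e_{j,s}C=j+s+1$ and $e_{j,s}/C=j-s$, this gives the diagonal term.

For $j'<j$ the integrand is $C(1-x)^{2s+1}P_n^{(1,2s+1)}$ times the polynomial $(1-x)^{\sigma-s}P^{(0,2\sigma)}_{j'-\sigma}$. The latter has degree at most $n$ and equals $1$ at $x=0$. Orthogonality with respect to the weight $x(1-x)^{2s+1}$ lets us replace it by $1$. Finally,
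\begin{equation}
\frac d{dx}\Big[(1-x)^{2s+2}P_n^{(0,2s+2)}\Big]=-(j+s+1)(1-x)^{2s+1}P_n^{(1,2s+1)},
\end{equation}
so the integral is $C/(j+s+1)=1/e_{j,s}$. This proves \eqref{key}.

The case $s=\sigma=j'=0$ gives the expansion of $\cot(\vartheta/2)$ in the functions $d^l_{01}$. It follows that
\begin{equation}
\cK=\sum_{l\ge1}\frac{\Pi^l_{10}}{e_{l,0}}=-\frac{e^{-i\varphi}}{4\pi}\cot\frac\vartheta2 .
\end{equation}
In \eqref{I1} and \eqref{I2} we use $\Pi^j_{ss'}(\by,\bx)=\overline{\Pi^j_{s's}(\bx,\by)}$. The phases cancel, and $\int_{\bx,\by}=(4\pi)^2\int_0^1dx$. The integrand of \eqref{I1} contains $d^j_{s+1,s}$ and that of \eqref{I2} contains $d^j_{s,s+1}$, which accounts for their opposite signs. Both formulas now follow from \eqref{key}.

\section{On regularization}\label{app:reg}

For each species we keep the shells with $J<\Lambda$, where $\Lambda$ lies halfway between two allowed values of $J$. The primed sum is the $\Lambda^0$ term at large $\Lambda$. In terms of the Bernoulli polynomials $B_n$, a sum starting at $J_0$ has $\sum'1=\frac12-J_0$ and $\sum'J^2=-B_3(J_0)/3$. Writing $\ve_\pm=\ve(J\pm\lambda/2)$, we have
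\begin{equation}\label{Sconv}
\begin{split}
S_1(J_0,\lambda)&=\lambda\big(\tfrac12-J_0\big)+\sum_J\big[\ve_+-\ve_--\lambda\big],\\
S_3(J_0,\lambda)&=-\lambda B_3(J_0)+\Big(\frac{\lambda^3}4+\frac{3\lambda z}2\Big)\big(\tfrac12-J_0\big)+\sum_J\Big[\ve_+^3-\ve_-^3-3\lambda J^2-\frac{\lambda^3}4-\frac{3\lambda z}2\Big].
\end{split}
\end{equation}
The summands are $O(J^{-2})$.

\paragraph{Counterterms}
For any $\rho$, \eqref{band} holds at large $J$ up to exponentially small terms. Hence $2J\cG_J=\lambda(2J^2+c^2-q^2-\lambda^2/12)+O(J^{-2})$. In terms of the momentum cutoff $\Lambda_*=\sqrt{\Lambda^2-q^2}$,
\begin{equation}
\sum_{J<\Lambda}2J\cG_J=\lambda\Big[\frac23\Lambda_*^3+\Big(c^2-\frac{2+\lambda^2}{12}\Big)\Lambda_*\Big]+\fsum_J2J\cG_J+O(\Lambda^{-1}).
\end{equation}
The term proportional to $c^2$ is removed by the shifts $\xi_{\rm bare}=\xi+\lambda\Lambda_*/2$ and $m_{\rm bare}=m+\lambda\Lambda_*$, each with the cutoff of its own species. These shifts leave $x_4$ and $x_6$ unchanged. They are absorbed in $m_F$, $b_4$, $m_B^2$ and the cosmological constant. The other divergences are a cosmological term and an Einstein term.

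All these counterterms are local, with coefficients independent of $R$, $q$, $T$, the chemical potentials and $\rho$. Once the flat space couplings are fixed, dimension counting and charge conjugation leave two finite ambiguities. One is the background Chern-Simons term. The other is the coupling of the curvature to $\xi$ and to the mass parameters, which was fixed in \eqref{main}.

\paragraph{Proof of \eqref{shift}}
Split $\ve^p(x)$ into an odd polynomial and a remainder of order $1/x$. For the remainder, the partial sums on the two sides agree except for one last term, which tends to zero. For an odd power $x^n$, the primed sum which defines $S_p(J_0,\lambda)$ equals
\begin{equation}
\frac{B_{n+1}(J_0-\lambda/2)-B_{n+1}(J_0+\lambda/2)}{n+1},
\end{equation}
because the contribution of the upper limit is odd in $\Lambda$. The identity then follows from $B_{n+1}(x+1)-B_{n+1}(x)=(n+1)x^n$.

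\section{The dual monopole}\label{app:mon}

Consider the $\cN=2$ theory with gauge group $U(\tilde N)$ and level $-k$, where $L<\tilde N\ll k$. For $\phi\sim\sqrt k$ the energy is of order $k$, and loop corrections are of order $\tilde N$. We may therefore extremize the classical energy \eqref{H}, with $\psi=0$ and $q=0$, subject to the Gauss law $\cB=(2\pi/k)\varrho$. The ansatz below is a version on the sphere of the constant non-commuting gauge fields found at finite density in \cite{KRS}; see also \cite{Poly}.

Give the color vectors $\mathbf e_0,\dots,\mathbf e_L$ the spin weights $0,\dots,L$, and leave the other colors trivial. This bundle carries $2(1+\dots+L)=Q$ units of flux. A rotationally invariant field is constant, and so can only have components of total weight zero. Up to gauge transformations, the configurations which are also invariant under $U(\tilde N-L-1)$ are
\begin{equation}
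\phi=v\,\mathbf e_0,\qquad\pi=-i\omega v\,\mathbf e_0,\qquad A_+=A_-^\dagger=\sum_{l=1}^L\alpha_l\,\mathbf e_{l-1}\mathbf e_l^\dagger ,
\end{equation}
with $v$ and $\alpha_l$ real. An imaginary part of $\omega$ does not enter the Gauss law and only adds a square to the energy, so $\omega$ is real. By symmetry, an extremum within this family solves the full equations of motion.

The magnetic field $\cB=\frac12[\cD_+,\cD_-]$ is diagonal:
\begin{equation}
\cB_{ll}=l+\tfrac12(\alpha_{l+1}^2-\alpha_l^2),\qquad\alpha_0=\alpha_{L+1}=0 .
\end{equation}
The charge density is $\varrho=2\omega v^2\,\mathbf e_0\mathbf e_0^\dagger$. The Gauss law requires $\cB_{ll}=0$ for $l\ge1$, so $\alpha_l^2=Q-l(l-1)$. Its remaining component is $Q/2=4\pi\omega v^2/k$. Setting $\sqrt z=4\pi v^2/k$, we get $\omega=Q/(2\sqrt z)$.

The gradient energy density is $\frac12\alpha_1^2v^2=\frac12Qv^2$, and the sextic potential is $(2\pi/k)^2v^6=\frac14zv^2$. Hence
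\begin{equation}
H=4\pi v^2\Big[\omega^2+\frac Q2+\frac14+\frac z4\Big]=\frac k4\Big[\frac{Q^2}{\sqrt z}+(2Q+1)\sqrt z+z^{3/2}\Big].
\end{equation}
This has a single minimum, at $3z^2+(2Q+1)z=Q^2$, where $H=k\sqrt z\,(z+Q+\frac12)$. Since $N/k\to1$, it coincides with \eqref{strong}.

\end{document}
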